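\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\title{Degree Anonymization by Edge Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-degree anonymous if every degree that occurs in it occurs at least $k$ times. Liu and Terzi introduced the problem of reaching such a graph with the fewest edge modifications. With only insertions or only deletions, the problem is hard to approximate within a polynomial factor. We show that with both operations it has a deterministic polynomial-time $55$-approximation, for all graphs and all $k$, and that it is NP-hard to approximate within $1+2/e-\varepsilon$.

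The algorithm rests on a constant-factor estimate of the cost of realizing a degree sequence, given by an interval covering problem built from the Erd\H{o}s--Gallai inequalities. A paging argument turns this estimate into the length of a path, which lets us optimize over all sequences at once.

The method applies to every property of degree sequences given by a finite automaton. It also yields a $60$-approximation for anonymization by edge rotations, where a constant factor was known only under restrictions on the input.
\end{abstract}

\section{Introduction}

Removing the names from a network does not hide its members from an adversary who knows their degrees. Liu and Terzi~\cite{LT} therefore proposed to modify the network until each vertex shares its degree with at least $k-1$ others, using as few modifications as possible. They considered both a version with edge insertions only and a version with insertions and deletions, and gave heuristics for each. The insertion-only and deletion-only versions cannot be approximated within a polynomial factor~\cite{BN,BBHNW}. For the version with both operations, we know of no earlier algorithm with a nontrivial approximation guarantee on all graphs. In particular, it was open whether a constant factor is possible.

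The standard approach~\cite{LT} has two phases. The first splits the vertices into groups of size at least $k$ and gives each group a common target degree, minimizing the $\ell_1$ distance to the present degrees. The second tries to realize these targets. The difficulty is that the $\ell_1$ distance can badly underestimate the cost of the second phase. Take a clique $a_1,\dots,a_t$ and an independent set $b_1,\dots,b_t$, and join $a_i$ to $b_j$ when $i\le j$. This is a threshold graph, so no other graph has the same degree vector~\cite{MP}. Now delete all edges $a_ib_i$ and insert all edges $a_{i+1}b_i$. Only the degrees of $a_1$ and $b_t$ change, each by one, yet restoring them takes $2t-1$ edits.

Our main result is a constant-factor approximation for degree anonymization by edge editing. We associate a family of intervals with the input graph, and a demand function with each target. The number of edits needed to realize the target is, up to a constant factor, its $\ell_1$ distance plus the number of intervals needed to cover its demand. The covering term is not local, since one interval may serve positions that are far apart. We show that it can be replaced by a sum of terms that each involve two consecutive positions. A good target can then be found by a shortest path computation.

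We also show that the ratio cannot be brought below $1+2/e$ unless $\mathrm{P}=\mathrm{NP}$. Thus the problem is in APX and has no approximation scheme.

\para{Related work}
The earlier work that is closest to ours falls into three areas.

\noindent{\it Degree anonymization.}
Hartung et al.~\cite{HNNS} proved that the insertion version is NP-hard and studied its parameterized complexity. Bazgan et al.~\cite{BBHNW}, following~\cite{BN}, showed that the deletion version has no approximation better than $n^{1/2}$ unless $\mathrm{P}=\mathrm{NP}$. Complementing the graph gives the same bound for insertions. Hartung, Hoffmann, and Nichterlein~\cite{HHN} strengthened the two-phase heuristic with an Erd\H{o}s--Gallai test that takes the input graph into account. Bazgan, Cazals, and Chleb\'ikov\'a~\cite{BCC} studied anonymization by edge rotations. They proved NP-hardness and gave a $2$-approximation under constraints on $k$ and the number of edges.

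\noindent{\it Editing degree sequences.}
Parameterized algorithms are known for completing a graph to satisfy a property of its degree sequence~\cite{FNN} and for editing to a given sequence~\cite{GM}. Gishboliner~\cite{Gis} showed that, on the scale of $n^2$, a small $\ell_1$ distance to a realizable sequence implies a small edit distance. Examples like the one above are familiar from the study of stable degree sequences~\cite{JMS}. Our slack function comes from the Erd\H{o}s--Gallai criterion~\cite{EG}, and the recurrence in Section~\ref{sec:dp} is its reformulation by H\"asselbarth~\cite{Has}.

\noindent{\it Paging.}
The rule of Section~\ref{sec:path} is an interval version of Belady's farthest-in-future rule~\cite{Bel}. Its nesting property is the stack property of Mattson et al.~\cite{MGST}. We prove the forms that we need. The only result that we use without proof is Feige's hardness theorem for maximum coverage~\cite{Fei}.

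\section{Problem Statement}
\label{sec:model}

\para{Degree anonymization}
All graphs are simple and undirected. An \emph{edit} inserts or deletes one edge. For graphs $G$ and $H$ on the same vertices, let $\ed(G,H)=|E(G)\triangle E(H)|$. Given $G$ and $k\le n$, the goal is to find a $k$-degree anonymous graph $H$ that minimizes $\ed(G,H)$.

We number the vertices by $[n]=\{1,\dots,n\}$ so that the degrees in $G$ satisfy $d_1\ge\dots\ge d_n$. This numbering stays fixed. The \emph{degree vector} $\deg_H$ of a graph $H$ lists its degrees in this order. Its \emph{degree sequence} lists them in nonincreasing order. Each edit changes two degrees by one, so
\begin{equation}\label{eq:trivial}
\|\deg_H-d\|_1\le 2\,\ed(G,H).
\end{equation}
We write $t^+=\max(t,0)$.

\para{Constraints given by automata}
We solve a more general problem. The input is $G$ together with a nondeterministic finite automaton $\cA$ over the alphabet $\{0,\dots,n-1\}$. A graph is \emph{feasible} if $\cA$ accepts its degree sequence. The goal is to find a feasible $H$ that minimizes $\ed(G,H)$, or to report that none exists.

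\para{Rotations}
A \emph{rotation} replaces an edge $wu$ by a non-edge $wv$. In the rotation version of anonymization~\cite{BCC}, the goal is to reach a $k$-degree anonymous graph with the fewest rotations.

\section{Overview of Results}
\label{sec:overview}

This section reduces the problem to that of choosing a vector of degrees together with a family of intervals. Section~\ref{sec:target} shows how to make that choice.

\para{Slack}
For $0\le j\le n$ and a vertex $u$, let $j_u=|[j]\setminus\{u\}|$. The \emph{slack} of an integer vector $y$ at $j$ is
\[
s_y(j)=\sum_{u\in[n]}\min(y_u,j_u)-\sum_{v\le j}y_v .
\]
For a graph $F$ on $[n]$, let $\ell^F_u(j)$ be the number of non-neighbors of $u$ in $[j]\setminus\{u\}$. Let $r^F_u(j)$ be the number of neighbors of $u$ outside $[j]$, and put $c^F_u(j)=\min(\ell^F_u(j),r^F_u(j))$. We omit the superscript when $F=G$.

Let $y=\deg_F$. If $u$ has $a_u$ neighbors in $[j]$, then $\ell^F_u(j)=j_u-a_u$ and $r^F_u(j)=y_u-a_u$. Since $\sum_u a_u=\sum_{v\le j}y_v$, we obtain
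\begin{equation}\label{eq:slack}
\sum_u c^F_u(j)=s_y(j).
\end{equation}

\para{Targets}
A \emph{target} is an integer vector $x$ with $n-1\ge x_1\ge\dots\ge x_n\ge0$. Let $m=m(x)$ be the number of indices $j$ with $x_j\ge j$. We call the vertices $1,\dots,m$ \emph{high} and the others \emph{low}. Thus $x_u\ge m$ for high $u$, and $x_u\le m$ for low $u$.

A target is \emph{admissible} if its sum is even and $s_x(j)\ge0$ for all $j\le m$. By~\eqref{eq:slack}, a target that is the degree vector of a graph is admissible. We write $\beta(x)=\|x-d\|_1$.

The \emph{list} $L(x)$ is an ordering of the vertices in rounds $j=0,1,\dots,m$. Round $j$ consists of the high vertex $j$ (if $j\ge1$), followed by the low vertices $v$ with $x_v=j$ in decreasing order of index. So the high vertices appear in increasing order and the low vertices in decreasing order. A high vertex $u$ precedes a low vertex $v$ exactly when $u\le x_v$.

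\para{Intervals and covers}
As $j$ grows, $\ell_u(j)$ is nondecreasing and $r_u(j)$ is nonincreasing. Hence, for each vertex $u$ and integer $t\ge1$, the set
\[
I_{u,t}=\{j\in\{0,\dots,n\}: c_u(j)\ge t\}
\]
is an interval, and it does not contain $0$. Let $\cI$ be the family of the nonempty sets $I_{u,t}$, where sets with different labels $(u,t)$ count as different members. This family depends only on $G$ and has at most $n^2$ members. Let $\cI_j$ consist of the members that contain $j$. By~\eqref{eq:slack}, $|\cI_j|=s_d(j)$.

The \emph{demand} of an admissible target $x$ is
\[
f_j=\bigl(s_d(j)-s_x(j)\bigr)^+\qquad(0\le j\le m).
\]
Note that $f_0=0$ and $f_j\le|\cI_j|$. A \emph{cover} for $x$ is a subfamily $Z\subseteq\cI$ in which every $j\le m$ lies in at least $f_j$ members. Let $\tau(x)$ be the minimum size of a cover.

\begin{algorithm}[h]
\caption{Degree Sequence Editing}
\label{alg:main}
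\begin{algorithmic}[1]
\State Find an admissible target $x$ accepted by $\cA$ and a cover $Z$ for $x$ (Lemma~\ref{lem:dp}).
\State If there is no such target, report that the instance is infeasible.
\State Output the graph with degree vector $x$ that Lemma~\ref{lem:realize} builds from $Z$.
\end{algorithmic}
\end{algorithm}

The analysis uses three lemmas. The first says that little is lost by keeping the degrees in their present order. The other two say that $\tau(x)+\beta(x)$ measures the cost of realizing $x$ up to a constant factor. All three are proved in Appendix~\ref{app:overview}.

\begin{lemma}\label{lem:sort}
Let $H$ be a graph on $[n]$ with degree sequence $x$, and let $\Delta=\|\deg_H-d\|_1$. Then $\beta(x)\le\Delta$, and there is a graph $H'$ with degree vector $x$ and $\ed(G,H')\le\ed(G,H)+2\Delta$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If a target $x$ is the degree vector of a graph $H$, then
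\[
\tau(x)\le\ed(G,H)+\tfrac12\beta(x).
\]
\end{lemma}

\begin{lemma}\label{lem:realize}
Given an admissible target $x$ and a cover $Z$ for $x$, one can construct in polynomial time a graph $F$ with degree vector $x$ and
\[
\ed(G,F)\le 5|Z|+\tfrac52\beta(x).
\]
\end{lemma}

Together they give the following reduction.

\begin{thm}\label{thm:reduction}
Suppose that line 1 of Algorithm~\ref{alg:main} finds a pair $(x,Z)$ whenever $\cA$ accepts some admissible target, and that
\begin{equation}\label{eq:goal}
5|Z|+\tfrac52\beta(x)\le5\tau(x')+\tfrac{25}2\beta(x')
\end{equation}
for every admissible target $x'$ accepted by $\cA$. Then the algorithm outputs a feasible graph $F$ whenever one exists, and every feasible graph $H$ satisfies
\[
\ed(G,F)\le5\,\ed(G,H)+25\,\|\deg_H-d\|_1 .
\]
\end{thm}

\begin{proof}
Let $H$ be feasible, let $x'$ be its degree sequence, and let $\Delta=\|\deg_H-d\|_1$. Lemma~\ref{lem:sort} gives a graph $H'$ with degree vector $x'$, so $x'$ is admissible and line 1 succeeds. The output has degree vector $x$ and is therefore feasible. Applying Lemma~\ref{lem:realize}, inequality~\eqref{eq:goal}, Lemma~\ref{lem:lower}, and Lemma~\ref{lem:sort} in turn, we get
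\[
\ed(G,F)\le5\tau(x')+\tfrac{25}2\beta(x')
\le5\,\ed(G,H')+15\beta(x')
\le5\,\ed(G,H)+25\Delta.\qedhere
\]
\end{proof}

\section{Choosing the Target}
\label{sec:target}

We now implement line 1. In Section~\ref{sec:path} we replace $\tau(x)$ by a cost that is a sum over consecutive positions. In Section~\ref{sec:dp} we minimize over all targets, and in Section~\ref{sec:apps} we derive the results on anonymization.

\subsection{Reduction to a path cost}
\label{sec:path}

For each position $j$ and each $h\ge0$, we fix in advance a family $B_j(h)\subseteq\cI_j$ to be used when the demand at $j$ equals $h$. These families do not depend on the target.

Order $\cI$ by decreasing right endpoint, breaking ties in a fixed way. Let $B_0(h)=\emptyset$. To obtain $B_j(h)$, keep the members of $B_{j-1}(h)$ that contain $j$. Then add further members of $\cI_j$ in the fixed order until the size is $\min(h,|\cI_j|)$.

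The \emph{path cost} of an admissible target $x$ with demand $f$ is
\[
\lambda(x)=\sum_{j=1}^{m(x)}\bigl|B_j(f_j)\setminus B_{j-1}(f_{j-1})\bigr| .
\]
The family $Z(x)=\bigcup_{j\le m(x)}B_j(f_j)$ is a cover for $x$, and $|Z(x)|\le\lambda(x)$. The next two lemmas, proved in Appendix~\ref{app:target}, show that this cover is nearly optimal for every target.

\begin{lemma}\label{lem:nested}
For all $j$ and $h$, we have $B_j(h)\subseteq B_j(h+1)$.
\end{lemma}

\begin{lemma}\label{lem:paging}
Every admissible target $x$ satisfies $\lambda(x)\le\tau(x)+2\beta(x)$.
\end{lemma}

\subsection{Algorithm for the path cost}
\label{sec:dp}

The slack at $j$ depends on both ends of the target. We therefore build the target from both ends, in the order of $L(x)$. If $j\le m(x)$, then $x_u\ge j$ for all $u\le j$, and so $s_x(j)=\sum_u\min(x_u,j)-j-\sum_{v\le j}x_v$. It follows that
\begin{equation}\label{eq:increment}
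s_x(j+1)=s_x(j)+|\{u:x_u\ge j+1\}|-1-x_{j+1}\qquad(0\le j<m(x)).
\end{equation}

\begin{lemma}\label{lem:dp}
In time polynomial in $n$ and the size of $\cA$, one can find a target $x$ that minimizes $5\lambda(x)+\frac52\beta(x)$ among the admissible targets accepted by $\cA$, or decide that there is none. The pair $(x,Z(x))$ satisfies~\eqref{eq:goal}.
\end{lemma}

\begin{proof}
We compute a shortest path in an acyclic digraph. Its nodes are the tuples $(j,i,a,s,\pi,g,h)$ with $0\le j\le i\le n$, which have the following meaning.
\begin{itemize}
\item The vertices $1,\dots,j$ have been placed as high, and $i+1,\dots,n$ as low.
\item The last high value is $a$, the slack at $j$ is $s\in\{0,\dots,n^2\}$, and the sum of the assigned values has parity $\pi$.
\item The automaton is in state $g$ after reading $x_1,\dots,x_j$, and in state $h$ before reading $x_{i+1},\dots,x_n$.
\end{itemize}
The sources are the nodes $(0,n,n-1,0,\text{even},g,h)$ with $g$ initial and $h$ accepting. The sinks are the nodes with $j=i$, $\pi=\text{even}$, and $g=h$. A node with $j<i$ has two kinds of outgoing arcs, and both update $\pi$.

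A \emph{low arc} sets $x_i=j$ and decreases $i$ by one. It replaces $h$ by a state that has a transition to $h$ on the letter $j$. Its length is $\frac52|d_i-j|$.

A \emph{high arc} sets $x_{j+1}=a'$, where $j+1\le a'\le a$ and $s'=s+i-1-a'$ is nonnegative. It replaces $(j,a,s)$ by $(j+1,a',s')$, and it moves $g$ along a transition on the letter $a'$. Its length is
\[
\tfrac52|d_{j+1}-a'|+5\,\Bigl|B_{j+1}\bigl((s_d(j+1)-s')^+\bigr)\setminus B_j\bigl((s_d(j)-s)^+\bigr)\Bigr| .
\]

Consider a path from a source to a sink with $j=i=m$. The values that it assigns satisfy $x_1\ge\dots\ge x_m\ge m\ge x_{m+1}\ge\dots\ge x_n$. Thus $x$ is a target with $m(x)=m$, and the automaton states form an accepting run on $x$. When a high arc places the vertex $j+1$, the vertices with final value at least $j+1$ are exactly $1,\dots,i$. By~\eqref{eq:increment}, the coordinate $s$ always equals $s_x(j)$. Hence $x$ is admissible, and the path has length $5\lambda(x)+\frac52\beta(x)$. Conversely, an admissible target with an accepting run gives such a path if we place the vertices in the order $L(x)$.

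The digraph has polynomial size, and the families $B_j(h)$ are needed only for $h\le n^2$. This proves the first statement. For any admissible $x'$ accepted by $\cA$, Lemma~\ref{lem:paging} gives
\[
5|Z(x)|+\tfrac52\beta(x)\le5\lambda(x')+\tfrac52\beta(x')\le5\tau(x')+\tfrac{25}2\beta(x').\qedhere
\]
\end{proof}

Theorem~\ref{thm:reduction}, Lemma~\ref{lem:dp}, and inequality~\eqref{eq:trivial} yield the following.

\begin{thm}\label{thm:general}
There is a deterministic polynomial-time algorithm that, given $G$ and $\cA$, decides whether a feasible graph exists. If one does, the algorithm outputs a feasible graph whose edit distance from $G$ is at most $55$ times the minimum.
\end{thm}

\subsection{Algorithms for anonymization}
\label{sec:apps}

\subsubsection{Insertions and deletions}

A graph is $k$-degree anonymous exactly when every maximal run of equal letters in its degree sequence has length at least $k$. An automaton with $O(nk)$ states can check this, by storing the last letter and the length of the current run, capped at $k$.

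\begin{thm}\label{thm:anon}
Degree anonymization by edge editing has a deterministic polynomial-time $55$-approximation algorithm, with $k$ part of the input.
\end{thm}

\subsubsection{Rotations}

Rotations preserve the number of edges, and the automaton can enforce this as well.

\begin{thm}\label{thm:rot}
Degree anonymization by edge rotations has a deterministic polynomial-time $60$-approximation algorithm on all instances that have a solution. The algorithm detects the instances that have none.
\end{thm}

\begin{proof}
Add a counter to the automaton of Theorem~\ref{thm:anon} that checks that the letters sum to $2|E(G)|$. Suppose that $R$ rotations turn $G$ into an anonymous graph $H$. Then $H$ is feasible, $\ed(G,H)\le2R$, and $\|\deg_H-d\|_1\le2R$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:dp}, the output $F$ satisfies $\ed(G,F)\le60R$.

It remains to reach any feasible $F$ with at most $\ed(G,F)$ rotations. Pair each deleted edge $ab$ with an inserted edge $a'b'$. If they share an endpoint, one rotation exchanges them. Otherwise two rotations suffice. If $aa'$ is currently a non-edge, rotate $ab$ to $aa'$ and then $aa'$ to $a'b'$. If it is an edge, perform these two rotations in the opposite order.
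\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

We use the following form of Feige's theorem on maximum coverage~\cite[Section 5]{Fei}. The input is an integer $q$ and $M$ subsets of an $N$-element universe, each of size $r=N/q$. For every $\varepsilon>0$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item[(yes)] some $q$ of the sets partition the universe;
\item[(no)] any $q$ of the sets cover at most $(1-1/e+\varepsilon)N$ elements.
\end{itemize}
The constant $1+2/e$ arises as in the lower bound for $k$-median~\cite{JMSab}: a covered element costs $1$ and an uncovered element costs $3$.

\begin{thm}\label{thm:hard}
For every $\varepsilon>0$, degree anonymization by edge editing is NP-hard to approximate within $1+2/e-\varepsilon$.
\end{thm}

\begin{proof}
Assume $\varepsilon\le1/10$, and set $k=10N$, $a=M+10N$, and $c=2a$. Start from the incidence graph of the set system. Attach leaves so that every element has degree $a+1$ and every set has degree $c+r$. Then add disjoint stars: $k$ with center of degree $a$, another $k$ with center of degree $c+r$, and $k-q$ with center of degree $c$. Call the result $G$.

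In the yes case, delete the $N$ edges between the sets of the partition and their elements. The degrees that remain are $1$, $a$, $c$, and $c+r$, and each occurs at least $k$ times. So the optimum is at most $N$.

In the no case, we show that the optimum is at least $(1+2/e-2\varepsilon)N$, which suffices because $\varepsilon$ is arbitrary. Let $H$ be anonymous. We may assume that $\ed(G,H)<2N$. Then fewer than $4N$ vertices change their degree, each by less than $2N$. Every degree of $H$ is therefore held by more than $6N$ unchanged vertices, and so belongs to $\{1,a,c,c+r\}$.

Since $a-1=c-(a+1)\ge2N$, the vertices of degree $1$ or $a$ keep their degree, the elements drop to degree $a$, and all other vertices end with degree $c$ or $c+r$. The degree $c$ occurs in $H$, because $k-q>4N$. Hence the set $Y$ of vertices that drop from $c+r$ to $c$ has size $\gamma q$ for some $\gamma\ge1$.

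Let $U$ be the set of elements with no $G$-neighbor in $Y$. A uniformly random $q$-subset of $Y$ covers each element outside $U$ with probability at least $1/\gamma$. Therefore
\[
N-|U|\le\gamma(1-1/e+\varepsilon)N .
\]

Give weight $3/2$ to the vertices of $Y\cup U$ and weight $-1/2$ to all others, and consider the weighted sum of the degrees. The set $Y\cup U$ is independent in $G$, so deleting an edge of $G$ lowers this sum by at most $1$. Inserting an edge also lowers it by at most $1$. Vertices that rise from $c$ to $c+r$ only add to the total decrease. Thus
\begin{align*}
\ed(G,H)&\ge\tfrac32r|Y|+\tfrac32|U|-\tfrac12(N-|U|)
=\tfrac32\gamma N+\tfrac32N-2(N-|U|)\\
&\ge\Bigl(\tfrac32+\gamma\bigl(\tfrac2e-\tfrac12-2\varepsilon\bigr)\Bigr)N
\ge\bigl(1+\tfrac2e-2\varepsilon\bigr)N .
\end{align*}
The last step uses $\gamma\ge1$ and $2/e-1/2-2\varepsilon>0$.
\end{proof}

\section{Conclusions}

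Degree anonymization has a constant-factor approximation once both insertions and deletions are allowed, although either operation alone makes it hard to approximate within a polynomial factor. The same algorithm handles edge rotations and any degree-sequence constraint given by an automaton. The best achievable ratio for editing lies between $1+2/e$ and $55$, and we have not determined it. Our running time is a polynomial of high degree, so a faster way to choose the target would also be of interest.

\appendix

\section{Deferred Proofs of Section~\ref{sec:overview}}
\label{app:overview}

We repeatedly use a classical observation. If the degree of $u$ exceeds the degree of $v$ by $t>0$, then $u$ has at least $t$ neighbors $w\ne v$ that are not adjacent to $v$. Replacing such an edge $uw$ by $vw$ takes two edits, moves one unit of degree from $u$ to $v$, and changes no other degree. We call this a \emph{transfer} from $u$ to $v$.

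\medskip\noindent{\bf Lemma~\ref{lem:sort}.}
{\em Let $H$ be a graph on $[n]$ with degree sequence $x$, and let $\Delta=\|\deg_H-d\|_1$. Then $\beta(x)\le\Delta$, and there is a graph $H'$ with degree vector $x$ and $\ed(G,H')\le\ed(G,H)+2\Delta$.}

\begin{proof}
Let $y=\deg_H$. Since $d$ is nonincreasing, swapping two entries of $y$ that are out of order does not increase $\|y-d\|_1$. Hence $\beta(x)\le\Delta$, and so $\|y-x\|_1\le2\Delta$. It suffices to turn $H$ into a graph with degree vector $x$ using at most $\|y-x\|_1$ edits.

Suppose that $y\ne x$. Among the vertices with $y_u<x_u$, choose $u$ with $y_u$ maximum. The vectors $x$ and $y$ have equally many entries in the range $(y_u,x_u]$. This range contains $x_u$ but not $y_u$, so for some $v$ it contains $y_v$ but not $x_v$. The choice of $u$ gives $x_v\le y_v$. Therefore
\[
x_v\le y_u<y_v\le x_u .
\]
Let $t=y_v-y_u$ and perform $t$ transfers from $v$ to $u$. This swaps $y_u$ and $y_v$, uses $2t$ edits, and reduces $\|y-x\|_1$ by $2t$. The new vector is again a permutation of $x$, so we can repeat until $y=x$.
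\end{proof}

\noindent{\bf Lemma~\ref{lem:lower}.}
{\em If a target $x$ is the degree vector of a graph $H$, then $\tau(x)\le\ed(G,H)+\frac12\beta(x)$.}

\begin{proof}
Suppose that $H$ is obtained from $G$ with $\alpha_u$ insertions and $\delta_u$ deletions at $u$, and let $z_u=\max(\alpha_u,\delta_u)$. Since $\alpha_u-\delta_u=x_u-d_u$,
\[
\sum_uz_u=\tfrac12\sum_u\bigl(\alpha_u+\delta_u+|x_u-d_u|\bigr)=\ed(G,H)+\tfrac12\beta(x).
\]
We have $\ell^H_u(j)\ge\ell_u(j)-\alpha_u$ and $r^H_u(j)\ge r_u(j)-\delta_u$. Hence $c^H_u(j)\ge(c_u(j)-z_u)^+$.

Take all nonempty intervals $I_{u,t}$ with $t\le z_u$. By~\eqref{eq:slack}, the number of them that contain $j$ is
\[
\sum_u\min(z_u,c_u(j))=\sum_uc_u(j)-\sum_u(c_u(j)-z_u)^+\ge s_d(j)-s_x(j).
\]
So they form a cover.
\end{proof}

To prove Lemma~\ref{lem:realize}, we first identify the graphs from which a target can be reached in short steps. Fix a target $x$ with even sum, and consider a graph with degree vector $y$. A vertex $u$ has a \emph{surplus} if $y_u>x_u$ and a \emph{deficit} if $y_u<x_u$. Define
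\[
\sigma_u=\begin{cases}y_u-x_u&\text{if $u$ is high,}\\ x_u-y_u&\text{if $u$ is low.}\end{cases}
\]
We call the graph \emph{prepared} if $\sigma$ has a nonnegative sum on every prefix of $L(x)$.

\begin{lemma}\label{lem:forward}
A prepared graph with degree vector $y$ can be turned in polynomial time into a graph with degree vector $x$, using at most $\frac32\|y-x\|_1$ edits.
\end{lemma}

\begin{proof}
We use three kinds of steps.
\begin{itemize}
\item[(T)] Suppose that $u$ has a surplus, $v$ has a deficit, and $x_u\ge x_v$. Then $y_u>y_v$, and we transfer from $u$ to $v$.

\item[(D)] Suppose that $u$ and $v$ have a surplus (of at least two if $u=v$), and that $v$ has a neighbor $w$ with $x_w\le x_u$. Delete $vw$. If $w$ had a surplus, stop. Otherwise $w$ now has a deficit and $u$ still has a surplus, and we apply (T) to $u$ and $w$.

\item[(I)] Suppose that $u$ and $v$ have a deficit (of at least two if $u=v$), and that $v$ has a non-neighbor $w\ne v$ with $x_w\ge x_u$. Insert $vw$. If $w$ had a deficit, stop. Otherwise $w$ now has a surplus and $u$ still has a deficit, and we apply (T) to $w$ and $u$.
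\end{itemize}
Each step uses at most three edits. Its net effect is to move two entries of $\sigma$ one unit toward zero, or one entry two units toward zero. It is therefore enough to show that, while $y\ne x$, some step applies and keeps the graph prepared.

\smallskip\noindent{\bf Case 1: some entry of $\sigma$ is negative.}
Let $t$ be the first vertex in $L(x)$ with $\sigma_t<0$. As the graph is prepared, some earlier vertex $p$ has $\sigma_p>0$.
\begin{itemize}
\item If both are high, then $p$ has a surplus, $t$ has a deficit, and $x_p\ge x_t$. Apply (T).

\item If both are low, then $t$ has a surplus, $p$ has a deficit, and $x_t\ge x_p$. Apply (T).

\item If $p$ is high and $t$ is low, then both have a surplus, and $p\le x_t<y_t$. So $t$ has a neighbor $w\ge p$, and $x_w\le x_p$. Apply (D) with $u=p$ and $v=t$.

\item If $p$ is low and $t$ is high, then both have a deficit, and $y_p<x_p<t$. So $p$ has a non-neighbor $w\le t$. This vertex is high, and $x_w\ge x_t$. Apply (I) with $u=t$ and $v=p$. If $w$ had a deficit, then $\sigma_w$ was negative, and so $w=t$ by the choice of $t$.
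\end{itemize}
In all four cases, $\sigma_t$ increases by one and one other entry moves one unit toward zero. The sum of a prefix that contains $t$ does not decrease. Every other prefix still has only nonnegative entries. So the graph remains prepared.

\smallskip\noindent{\bf Case 2: no entry of $\sigma$ is negative.}
Any step preserves this condition. Only high vertices can have a surplus, and only low vertices can have a deficit. If both occur, then (T) applies. Otherwise, note that $\|y-x\|_1$ is even, since $x$ and $y$ have even sums.

If there are only surpluses, we can therefore choose $u$ and $v$ as in (D). Since $y_v>m$, the vertex $v$ has a low neighbor $w$, and $x_w\le m\le x_u$. If there are only deficits, we can choose $u$ and $v$ as in (I). Since $y_v<m$, the vertex $v$ has a high non-neighbor $w$, and $x_w\ge m\ge x_u$.
\end{proof}

\noindent{\bf Lemma~\ref{lem:realize}.}
{\em Given an admissible target $x$ and a cover $Z$ for $x$, one can construct in polynomial time a graph $F$ with degree vector $x$ and $\ed(G,F)\le5|Z|+\frac52\beta(x)$.}

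\begin{proof}
Let $b_u=x_u-d_u$, and let $z_u$ be the number of members of $Z$ of the form $I_{u,t}$. At most $\min(z_u,c_u(j))$ of these contain $j$. Since $Z$ is a cover, \eqref{eq:slack} gives
\begin{equation}\label{eq:peel}
\sum_u(c_u(j)-z_u)^+\le s_x(j)\qquad(0\le j\le m).
\end{equation}

Call a pair of vertices \emph{backward} in a graph if it is a non-edge whose earlier endpoint in $L(x)$ is high, or an edge whose earlier endpoint is low. A backward pair is no longer backward after it is edited.

Each vertex $u$ \emph{marks} the pairs that it forms with its $z_u+b_u^+$ non-neighbors of smallest index, and with its $z_u+(-b_u)^+$ neighbors of largest index. If there are too few of either kind, it marks all of that kind. Let $G'$ be obtained from $G$ by editing every marked pair that is backward, and let $y=\deg_{G'}$. Every pair that is backward in $G'$ is then unedited and unmarked.

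We show that $G'$ is prepared. Fix a prefix of $L(x)$. Let $[j]$ be its set of high vertices and $T$ its set of low vertices. By the definition of $L(x)$,
\begin{equation}\label{eq:split}
x_u\le j_u\ \text{ for }u\in T,\qquad x_u\ge j_u\ \text{ for }u\notin T.
\end{equation}
Define
\[
D=\sum_{u\notin T}\ell^{G'}_u(j)+\sum_{u\in T}r^{G'}_u(j).
\]
The computation that gave~\eqref{eq:slack} shows that $D=\sum_{u\notin T}j_u+\sum_{u\in T}y_u-\sum_{u\le j}y_u$. By~\eqref{eq:split}, the same expression with $x$ in place of $y$ equals $s_x(j)$. Hence the sum of $\sigma$ on the prefix is $s_x(j)-D$, and we must show that $D\le s_x(j)$.

Every pair counted in $D$ is backward in $G'$. Indeed, a counted non-edge has one endpoint in $[j]$ and neither endpoint in $T$, so its earlier endpoint lies in $[j]$. A counted edge has one endpoint in $T$ and neither endpoint in $[j]$, so its earlier endpoint lies in $T$. Thus every counted pair is unedited and unmarked.

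For $u\notin T$, it follows that $\ell^{G'}_u(j)\le(\ell_u(j)-b_u^+-z_u)^+$. By~\eqref{eq:split}, we also have $\ell_u(j)-r_u(j)=j_u-d_u\le b_u$, and so $\ell_u(j)-b_u^+\le c_u(j)$.

For $u\in T$, it follows likewise that $r^{G'}_u(j)\le(r_u(j)-(-b_u)^+-z_u)^+$. Here $r_u(j)-\ell_u(j)=d_u-j_u\le-b_u$, and so $r_u(j)-(-b_u)^+\le c_u(j)$.

In both cases $u$ contributes at most $(c_u(j)-z_u)^+$ to $D$. By~\eqref{eq:peel}, $G'$ is prepared.

Let $F$ be the result of applying Lemma~\ref{lem:forward} to $G'$. To count the edits, assign each pair edited in forming $G'$ to one endpoint that marked it. Suppose that $u$ is assigned $\alpha_u$ insertions and $\delta_u$ deletions. Each assigned edit also changes the degree of one other vertex by one, so
\[
\|y-x\|_1\le\sum_u\bigl(|b_u-\alpha_u+\delta_u|+\alpha_u+\delta_u\bigr).
\]
Consequently,
\[
\ed(G,F)\le\sum_u\Bigl(\tfrac52(\alpha_u+\delta_u)+\tfrac32|b_u-\alpha_u+\delta_u|\Bigr).
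\]
Suppose that $b_u\ge0$, so that $\alpha_u\le z_u+b_u$ and $\delta_u\le z_u$. The term for $u$ equals
\[
\max\bigl(\alpha_u+4\delta_u+\tfrac32b_u,\ 4\alpha_u+\delta_u-\tfrac32b_u\bigr)\le5z_u+\tfrac52|b_u| .
\]
The case $b_u<0$ is symmetric. Summing over $u$ proves the lemma.
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:target}}
\label{app:target}

\noindent{\bf Lemma~\ref{lem:nested}.}
{\em For all $j$ and $h$, we have $B_j(h)\subseteq B_j(h+1)$.}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $K$ and $K'$ consist of the members of $B_{j-1}(h)$ and $B_{j-1}(h+1)$, respectively, that contain $j$. By induction, $K\subseteq K'$ and $|K'|\le|K|+1$.

A member of $B_j(h)\setminus K$ is among the first $h-|K|$ members of $\cI_j\setminus K$. Unless it lies in $K'$, it is also among the first $h-|K|$ members of $\cI_j\setminus K'$. Since $h-|K|\le h+1-|K'|$, it belongs to $B_j(h+1)$ in either case.
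\end{proof}

\noindent{\bf Lemma~\ref{lem:paging}.}
{\em Every admissible target $x$ satisfies $\lambda(x)\le\tau(x)+2\beta(x)$.}

\begin{proof}
We first bound the variation of the demand. We have
\[
s_d(j)-s_x(j)=\sum_u\bigl(\min(d_u,j_u)-\min(x_u,j_u)\bigr)+\sum_{v\le j}(x_v-d_v).
\]
In the first sum, the term for $u$ is monotone in $j$ and stays between $0$ and $d_u-x_u$. Thus each of the two sums has total variation at most $\beta(x)$. Taking positive parts does not increase variation, so
\begin{equation}\label{eq:variation}
\sum_{j=1}^m|f_j-f_{j-1}|\le2\beta(x).
\end{equation}

Let $O$ be a minimum cover. We sweep a position $j$ from $0$ to $m$ and maintain a family $B\subseteq\cI_j$, which is initially empty. Define the potential
\[
\Phi=\max_{j\le t\le n+1}\Bigl(\bigl|\{I\in O:\min I\le j,\ \max I\ge t\}\bigr|-\bigl|\{I\in B:\max I\ge t\}\bigr|\Bigr).
\]
Initially $\Phi=0$. The term for $t=n+1$ shows that $\Phi$ is never negative.

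Let $h=\min(f_{j-1},f_j)$. We pass from $B_{j-1}(f_{j-1})$ to $B_j(f_j)$ in four stages. The first and last stages rely on Lemma~\ref{lem:nested}.
\begin{enumerate}
\item Remove $(f_{j-1}-f_j)^+$ intervals to reach $B_{j-1}(h)$. Each removal raises $\Phi$ by at most one.

\item Advance the position to $j$ and discard the members of $B$ that end at $j-1$. These do not contribute to any term with $t\ge j$. So $\Phi$ rises by at most the number of members of $O$ that start at $j$.

\item Add members of $\cI_j$ in the fixed order until $B=B_j(h)$. We claim that each addition lowers $\Phi$ by at least one. Before the addition we have $|B|<h\le f_j$, while at least $f_j$ members of $O$ contain $j$. So the term for $t=j$ gives $\Phi\ge1$. Let $t_0$ be the right endpoint of the added interval. Every term with $t\le t_0$ drops by one. For $t>t_0$, all members of $\cI_j$ that reach $t$ already lie in $B$, so the term is at most $0\le\Phi-1$. This proves the claim.

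\item Add $(f_j-f_{j-1})^+$ intervals to reach $B_j(f_j)$. This does not raise $\Phi$.
\end{enumerate}
Since $\Phi$ starts at zero and stays nonnegative, the total number of additions in stage 3 is at most $|O|+\sum_j(f_{j-1}-f_j)^+$. Every member of $B_j(f_j)\setminus B_{j-1}(f_{j-1})$ is added in stage 3 or stage 4 at position $j$. By~\eqref{eq:variation},
\[
\lambda(x)\le|O|+\sum_{j=1}^m|f_j-f_{j-1}|\le\tau(x)+2\beta(x).\qedhere
\]
\end{proof}

\end{document}
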